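\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\large\bf $q$-Supercongruences modulo the sixth and seventh powers of a
cyclotomic polynomial from Jackson's $_8\phi_7$ summation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Wei evaluated a $q$-analogue of Van Hamme's (D.2) sum modulo
$[n]\Phi_n(q)^4$ for $n\equiv1\pmod3$ and modulo $[n]\Phi_n(q)^5$ for
$n\equiv2\pmod3$. We raise the first modulus to $[n]\Phi_n(q)^5$, which
completes the $q$-analogue of Long and Ramakrishna's supercongruence. More
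generally, we determine the sum modulo $[n]^7$ for every $n$ coprime to $3$.
The source of these results is an identity, valid to all orders at a root of
unity, that splits the sum of length $mn$ into the sum of length $n$ times a
sum of length $m$ in the variable $q^{n^2}$, plus a boundary term. For all
$m,n>1$ with $3\nmid n$, the splitting holds modulo $\Phi_n(q)^6$ and fails
modulo $\Phi_n(q)^7$. We also obtain a Dwork-type $q$-supercongruence modulo
$[p^s]^6$.

\section{Introduction}

Write $(x)_k=x(x+1)\cdots(x+k-1)$, and let $\Gamma_p$ be Morita's $p$-adic
Gamma function (see \cite[Chapter 7]{Robert}). Long and Ramakrishna
\cite[Theorem 2]{LR} strengthened Van Hamme's conjecture \cite[(D.2)]{Hamme}
by proving that, for primes $p>3$,
\begin{equation}\label{LR}
\sum_{k=0}^{p-1}(6k+1)\frac{(1/3)_k^6}{k!^6}\equiv
\begin{cases}
-p\,\Gamma_p(1/3)^9 \pmod{p^6},&p\equiv1\pmod 6,\\[3pt]
-\frac{10}{27}p^4\,\Gamma_p(1/3)^9\pmod{p^6},&p\equiv5\pmod 6.
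\end{cases}
\end{equation}

We use the notation $(x;q)_k=\prod_{j=0}^{k-1}(1-xq^j)$,
$(x_1,\dots,x_r;q)_k=\prod_i(x_i;q)_k$ and $[r]=(1-q^r)/(1-q)$, and
$\Phi_n(q)$ is the $n$-th cyclotomic polynomial. Two rational functions are
congruent modulo a polynomial if it divides, in $\mathbb{Q}[q]$, the reduced
numerator of their difference. Our subject is the sum
\[
S_M(q)=\sum_{k=0}^{M}[6k+1]\frac{(q;q^3)_k^6}{(q^3;q^3)_k^6}q^{3k}.
\]
For a positive integer $n$ coprime to $3$, let $t\in\{1,2\}$ be its residue
modulo $3$, and put
\begin{gather*}
N=\frac{tn-1}{3},\qquad X=\frac{(1-q^n)^2}{q^n},\qquad
W_n=W_n(q)=\frac{(q^2;q^3)_N}{(q^3;q^3)_N},\\
e_i=\frac{q^i}{(1-q^i)^2},\qquad
H_r=\sum_{j=1}^{N}\big(e_{3j-1}^r-e_{3j}^r\big).
\end{gather*}

Guo and Schlosser \cite[Theorem 2.3]{GS} showed that $S_{n-1}(q)$ vanishes
modulo $[n]\Phi_n(q)^{t-1}$. Wei \cite[Theorems 1.1 and 1.2]{Wei} went much
further: for $M=N$ or $n-1$,
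\begin{equation}\label{Wei}
S_M(q)\equiv
\begin{cases}
[n]W_n^3\{1+q^n(2-q^n)XH_1\}\pmod{[n]\Phi_n(q)^4},&t=1,\\[3pt]
5[2n]W_n^3\pmod{[n]\Phi_n(q)^5},&t=2.
\end{cases}
\end{equation}
Related congruences for double and triple series are in \cite{Wei2}. As far as
we know, \eqref{Wei} is the strongest result on $S_M(q)$ in the literature.
Its first case yields \eqref{LR} only modulo $p^5$, and both cases see only the
first power of $\Phi_d(q)$ when $d$ is a proper divisor of $n$.

Our first theorem supplies the missing power.

\begin{thm}\label{thm-a}
Let $n\equiv1\pmod3$ be a positive integer, and let $M=(n-1)/3$ or $n-1$.
Then, modulo $[n]\Phi_n(q)^5$,
\begin{equation}\label{P1}
S_M(q)\equiv[n]W_n^3\bigg\{1+XH_1+X^2\bigg(\frac{H_1^2-3H_2}{2}-\frac{H_1}{3}
-\frac{n^4-1}{720}\bigg)\bigg\}.
\end{equation}
\end{thm}

The next theorem covers both residue classes, one more power of $\Phi_n(q)$,
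and arbitrarily long sums. For $t=1$ let $P_n(q)$ be the right-hand side of
\eqref{P1}, and let $T_m^{(1)}(q)=S_m(q)$. For $t=2$ let
\begin{align*}
P_n(q)&=[2n]W_n^3\Big\{20XH_1-15+\frac{8n^2-5}{3}X\Big\},\\
T_m^{(2)}(q)&=\sum_{k=0}^m\frac{[6k+2]}{[2]}\,
\frac{[3][3k+1]^2q^{-3k}+2q}{1+3q+q^2}\,\frac{(q^2;q^3)_k^6}{(q^3;q^3)_k^6}.
\end{align*}
Since $Xe_n=1$, the braces in this $P_n(q)$ are congruent to $5$ modulo
$\Phi_n(q)^2$. In both cases define polynomials $\pi_l(q)$ and a finite sum
$E_n(q)$ by
\begin{gather*}
\sum_l\pi_l(q)z^l=z(1-qz^2)(q^3z;q^3)_{n-1-N}^6,\\
E_n(q)=\frac12\sum_{n\nmid l}
\bigg\{\binom{l/n+t-1}{6}+\binom{l/n+t}{6}\bigg\}\frac{\pi_l(q)}{q^{3l}-1}.
\end{gather*}

\begin{thm}\label{thm-b}
Let $n>1$ be coprime to $3$. Let $M\ge0$ be congruent to $N$ or to $n-1$ modulo
$n$, and put $m=\lfloor M/n\rfloor$. Then, modulo $\Phi_n(q)^7$,
\[
S_M(q)\equiv P_n(q)\,T_m^{(t)}\big(q^{n^2}\big)
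+\binom{m+t/3}{m}^6\frac{(q;q^3)_{N+1}^6}{1-q}\,E_n(q).
\]
\end{thm}

The last term is divisible by $\Phi_n(q)^6$, because $(q;q^3)_{N+1}$ contains
$1-q^{tn}$. We have no product formula for $E_n(q)$, but we can show that this
term is always present.

\begin{thm}\label{thm-c}
Under the hypotheses of Theorem \ref{thm-b}, $E_n(q)\not\equiv0\pmod{\Phi_n(q)}$.
In particular, \eqref{P1} fails modulo $\Phi_n(q)^7$ for every $n>1$. Moreover,
\begin{equation}\label{split}
S_M(q)\equiv S_{n-1}(q)\,T_m^{(t)}\big(q^{n^2}\big)\pmod{\Phi_n(q)^6},
\end{equation}
and \eqref{split} fails modulo $\Phi_n(q)^7$ whenever $m\ge1$.
\end{thm}

If $M=N$ or $n-1$, then $3M\equiv-1$ or $M\equiv-1$ modulo every divisor $d$ of
$n$. So Theorem \ref{thm-b} applies to the same sum with $n$ replaced by any
divisor $d>1$, and \emph{it determines the sums in \eqref{Wei} modulo $[n]^7$}.
As $T_m^{(t)}(1)>0$, the leading terms already give the exact form of Guo and
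Schlosser's result.

\begin{cor}\label{cor-a}
Let $n$ be coprime to $3$, let $M=N$ or $n-1$, and let $d>1$ divide $n$. The
exponent of $\Phi_d(q)$ in $S_M(q)$ is exactly $1$ if $d\equiv1\pmod3$, and
exactly $4$ if $d\equiv2\pmod3$.
\end{cor}

For a prime power $n=p^s$ with $p\equiv1\pmod3$, the congruences at the
divisors of $n$ can be assembled into one. Let $W_n^*$ and $H_r^*$ be obtained
from $W_n$ and $H_r$ by omitting the factors $1-q^i$ and the terms $e_i^r$ with
$p\mid i$, and set
\[
\Omega_s(q)=[p](W_n^*)^3\bigg\{1+XH_1^*+X^2\bigg(\frac{(H_1^*)^2-3H_2^*}{2}
-\frac{H_1^*}{3}\bigg)\bigg\}.
\]

\begin{thm}\label{thm-d}
Let $p\equiv1\pmod3$ be a prime, $n=p^s$ with $s\ge1$, and $M=(n-1)/3$ or $n-1$.
Put $m_j=\lfloor M/p^j\rfloor$ and $c_j=p^{6j-6s}\binom{m_j+1/3}{m_j}^6$. Then,
modulo $[n]^6$,
\begin{align*}
S_M(q)&\equiv\Omega_s(q)\,S_{m_1}(q^p)\\
&\quad-\frac{p^4-1}{720}(1-q)^4[n]^6\sum_{j=1}^s
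c_j\big(p-\Phi_{p^j}(q)\big)^{4j-4}\frac{W_{p^j}^3}{[p^j]}.
\end{align*}
\end{thm}

The second line vanishes at $q=1$, and the limit $q\to1$ gives the following.

\begin{cor}\label{cor-b}
Under the hypotheses of Theorem \ref{thm-d}, modulo $p^{6s}$,
\[
\sum_{k=0}^{M}(6k+1)\frac{(1/3)_k^6}{k!^6}\equiv
-p\,\Gamma_p(1/3)^9\sum_{k=0}^{\lfloor M/p\rfloor}(6k+1)\frac{(1/3)_k^6}{k!^6}.
\]
\end{cor}

For $M=(p^s-1)/3$ this is the case $p\equiv1\pmod3$ of Swisher's Conjecture
(D.3) in \cite{Swisher}. For $s=1$, Theorem \ref{thm-d} reduces to Theorem
\ref{thm-a}, and Corollary \ref{cor-b} to the first case of \eqref{LR}.

Like Wei, we use Jackson's summation and the creative microscoping of Guo and
Zudilin \cite{GZ1}. We deform five parameters symmetrically, as Long and
Ramakrishna did with fifth roots of unity, and we use many terminating
specializations at once, as in \cite{GZ2}. The variable $q^{n^2}$ is familiar
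from the $q$-analogues of Ljunggren's congruence \cite{Straub,Zudilin}.

Section 2 establishes a parametric identity that holds to all orders at a root
of unity. Theorems \ref{thm-a} and \ref{thm-b} are deduced from it in Section 3.
Theorem \ref{thm-c} is proved in Section 4, and Theorem \ref{thm-d} and
Corollary \ref{cor-b} in Section 5.

\section{A parametric generalization}

Let $b_0=1$, and let $b_1,\dots,b_5$ be parameters with product $1$. For
$t\in\{1,2\}$ put
\[
A_k^{(t)}=\prod_{i=0}^5\frac{(q^tb_i;q^3)_k}{(q^3/b_i;q^3)_k},\qquad
F_m^{(t)}=\sum_{k=0}^{m-1}\tau_t(q^{3k})A_k^{(t)},
\]
where $\tau_1(z)=z(1-qz^2)$, $\tau_2(z)=(1-q^2z^2)R(qz)$ and
\[
R(u)=(1-q^3)(u+1/u)+\sum_{i=0}^5(q^2/b_i-qb_i).
\]
These are symmetric in $b_1,\dots,b_5$. When all $b_i=1$, we have
\[
R(q^{3k+1})=(1-q)^3\big([3][3k+1]^2q^{-3k-1}+2\big),
\]
and so $F_{m+1}^{(t)}=\tau_t(1)T_m^{(t)}(q)$ for both values of $t$. We begin
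with two terminating summations.

\begin{prop}\label{prop-sum}
Let $0\le l<m$ and $B=b_2b_3b_4$. If $b_1=q^{-1-3l}$, then
\begin{equation}\label{sum1}
F_m^{(1)}=\frac{(q;q^3)_{l+1}(q^2/b_2b_3,q^2/b_2b_4,q^2/b_3b_4;q^3)_l}
{(q^3/b_2,q^3/b_3,q^3/b_4,q/B;q^3)_l}.
\end{equation}
If $b_1=q^{-2-3l}$, then
\begin{equation}\label{sum2}
F_m^{(2)}=\frac{q^2}{b_5}\,\frac{(q^2,q/b_2b_3,q/b_2b_4,q/b_3b_4;q^3)_{l+1}}
{(q^3/b_2,q^3/b_3,q^3/b_4,q^2/B;q^3)_l}.
\end{equation}
\end{prop}

\begin{proof}
Jackson's $_8\phi_7$ summation \cite[(II.22)]{GR} says that, if
$a^2q^{l+1}=bcde$,
\begin{align*}
&\sum_{k=0}^l\frac{1-aq^{2k}}{1-a}\,
\frac{(a,b,c,d,e,q^{-l};q)_k\,q^k}{(q,aq/b,aq/c,aq/d,aq/e,aq^{l+1};q)_k}\\
&\qquad=\frac{(aq,aq/bc,aq/bd,aq/cd;q)_l}{(aq/b,aq/c,aq/d,aq/bcd;q)_l}.
\end{align*}
In base $q^3$ with $(a,b,c,d,e)=(q,qb_2,qb_3,qb_4,qb_5)$, this is \eqref{sum1}.

For \eqref{sum2}, put $u_k=q^{3k+1}$ and
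$\Theta(u)=u^{-2}(1-q^2u/b_5)^{-1}\prod_{i=0}^4(1-qb_iu)$. Then
\[
q^{3k}A_k^{(2)}\Theta(u_k)=q^{3k+3}A_{k+1}^{(2)}\Theta(1/u_{k+1}),\qquad
\Theta(1/u_0)=\Theta(u_l)=0,
\]
so $\sum_{k=0}^lq^{3k}A_k^{(2)}\{\Theta(u_k)-\Theta(1/u_k)\}=0$. Next,
\[
\frac{\Theta(u)-\Theta(1/u)}{1/u-u}=R(u)
-\frac{q^6b_5^{-3}\prod_{i=0}^4(1-b_ib_5/q)}{(1-q^2u/b_5)(1-q^2/b_5u)}.
\]
Indeed, both sides are invariant under $u\mapsto1/u$, have the same residue at
$u=b_5/q^2$, and differ by $O(u)$ at $u=0$. Combining the last two facts gives
\begin{align*}
F_m^{(2)}&=-\frac{q^5\prod_{i=1}^4(1-b_ib_5/q)}{b_5^2(1-q^3/b_5)}\\
&\quad\times\sum_{k=0}^l(1-q^{6k+2})q^{3k}\frac{(b_5/q;q^3)_k}{(q^6/b_5;q^3)_k}
\prod_{i=0}^4\frac{(q^2b_i;q^3)_k}{(q^3/b_i;q^3)_k}.
\end{align*}
Apply Jackson's summation with $(a,b,c,d,e)=(q^2,q^2b_2,q^2b_3,q^2b_4,b_5/q)$
and use $b_5=q^{3l+2}/B$. The result is \eqref{sum2}.
\end{proof}

From now until the end of Section 4, fix $n>1$ coprime to $3$, its residue $t$,
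and a primitive $n$-th root of unity $\zeta$. Put
\[
\omega=\zeta^3,\quad q=\zeta e^h,\quad\eta=nh,\quad Q=q^3,\quad
\tilde q=q^{n^2}=e^{n\eta},\quad\tilde Q=\tilde q^{\,3}.
\]
Thus $\zeta=\omega^{-N}$. An element of $\mathbb{Q}(q)$ vanishes modulo
$\Phi_n(q)^r$ if and only if it is $O(h^r)$. We work in the factorial ring
$\RR=\C[[\eta,y_1,\dots,y_4]]$, with
\[
y_0=0,\quad y_5=-y_1-\dots-y_4,\quad b_i=e^{y_i},\quad z=e^v,\quad Z=z^n,\quad
v_l=3l\eta.
\]
Note that $Q^{ln}=e^{v_l}$. An element of $\RR[[v]]$ is determined by its values
at infinitely many $v_l$, as one sees from its homogeneous components. A tilde on
$A^{(t)}$, $F^{(t)}$ or $\tau_t$ means the substitution
$(b_i,q)\mapsto(b_i^n,\tilde q)$. We abbreviate $A_k=A_k^{(1)}$.

\begin{lem}\label{lem-int}
{\rm(i)} If $F\in\RR[[v]]$ and $F\equiv1\pmod\eta$, then there is a unit
$G\in\RR[[v]]$ with $G(0)=1$ and $G(v+3\eta)=F(v)G(v)$.

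{\rm(ii)} Let $a$ be a Laurent monomial in the $b_i$, and let $(c,c')$ be one of
$(1,t)$, $(2,3-t)$, $(3,3)$. There is a unit $G\in\RR[[v]]$ such that
\[
\frac{(q^ca;Q)_{ln}}{(\tilde q^{\,c'}a^n;\tilde Q)_l}=G(v_l)\qquad(l\ge0).
\]
\end{lem}

\begin{proof}
The operator $e^{3\eta\partial_v}-1$ is $3\eta\partial_v$ times an invertible
operator, and $\eta$ divides $\log F$. This proves (i). For (ii), take
$F=(q^caz;Q)_n/(1-(q^{c'n}az)^n)$. The numerator contains the factor
$1-q^{c'n}az$, so $F\in\RR[[v]]$. At $\eta=0$ both the numerator and the
denominator equal $1-a^nZ$.
\end{proof}

\begin{prop}\label{prop-Lambda}
There is a unit $\Lambda\in\RR$, symmetric in $y_1,\dots,y_5$, such that
$F_{mn}^{(1)}=\Lambda\tilde F_m^{(t)}$ on each hyperplane $y_i=-(t+3l)\eta$ with
$1\le i\le5$ and $0\le l<m$.
\end{prop}

\begin{proof}
On $y_1=-(t+3l)\eta$ we have $b_1=q^{-1-3L}$ with $L=N+ln$, and
$b_1^n=\tilde q^{\,-t-3l}$. So Proposition \ref{prop-sum} evaluates both
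$F_{mn}^{(1)}$ and $\tilde F_m^{(t)}$. In the first product, split each factorial
$(x;Q)_{ln+k}$ as $(x;Q)_{ln}(xz;Q)_k$ with $z=e^{v_l}$. By Lemma \ref{lem-int},
the factorials of length $ln$, divided by the corresponding factorials of length
$l$ in the second product, are values at $v_l$ of units of $\RR[[v]]$.

The remaining factors of the first product are units, except for $1-q^{tn}z$
and, when $t=2$, the three factors $1-q^nz/b_ib_j$ with $2\le i<j\le4$. In the
second product the remaining non-units are $1-(q^{tn}z)^n$ and, when $t=2$, the
three factors $1-(q^nz/b_ib_j)^n$. Hence $F_{mn}^{(1)}/\tilde F_m^{(t)}$ is the
value at $v_l$ of a unit that does not depend on $l$ or $m$. Substituting
$v=-y_1-t\eta$ in this unit gives a unit $\Lambda\in\RR$ with the required
property for $i=1$.

Let $\Lambda'$ be obtained from $\Lambda$ by interchanging $y_1$ and $y_i$.
Restrict to $y_1=-(t+3l)\eta$, $y_i=-(t+3l')\eta$, and take $m>l,l'$. There
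$\tilde F_m^{(t)}$ is not identically zero, by Proposition \ref{prop-sum}, so
$\Lambda$ and $\Lambda'$ both equal $F_{mn}^{(1)}/\tilde F_m^{(t)}$. As $l$ and
$l'$ are arbitrary, $\Lambda=\Lambda'$. Thus $\Lambda$ is symmetric, and the
statement follows for every $i$.
\end{proof}

We can now give the parametric generalization of Theorem \ref{thm-b}. Put
\[
\Pi_-(v)=\prod_{i=0}^5(v-y_i),\qquad\Pi_+(v)=\prod_{i=0}^5(v+t\eta+y_i).
\]

\begin{thm}\label{thm-par}
There is a series $g\in\RR[[v]]$ such that, for all $m\ge1$,
\[
F_{mn}^{(1)}=\Lambda\tilde F_m^{(t)}+A_{mn}\Pi_-(v_m)\,g(v_m).
\]
\end{thm}

\begin{proof}
Let $\Delta_m=F_{mn}^{(1)}-\Lambda\tilde F_m^{(t)}$. By Lemma \ref{lem-int} there
is a unit $r\in\RR[[v]]$ with $r(v_m)=\tilde A_m^{(t)}/A_{mn}$. Then
$\Delta_{m+1}-\Delta_m=A_{mn}f(v_m)$, where
\begin{equation}\label{f}
f(v)=\sum_{j=0}^{n-1}\tau_1(zQ^j)\prod_{i=0}^5\frac{(qb_iz;Q)_j}{(Qz/b_i;Q)_j}
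-\Lambda\,r(v)\,\tilde\tau_t(Z)\in\RR[[v]].
\end{equation}
Also
\[
\prod_{i=0}^5\frac{(qb_iz;Q)_n}{(Qz/b_i;Q)_n}=U(v)\frac{\Pi_+(v)}{\Pi_-(v+3\eta)},
\]
where $U\in\RR[[v]]$ has constant term $1$. Consequently
\begin{equation}\label{bdry}
A_{mn}\Pi_-(v_m)=\frac{\prod_{l=0}^{m-1}U(v_l)\Pi_+(v_l)}{\prod_{l=1}^{m-1}\Pi_-(v_l)},
\end{equation}
and the quotients $\gamma_m=\Delta_m/(A_{mn}\Pi_-(v_m))$ satisfy
\begin{equation}\label{rec}
U(v_m)\Pi_+(v_m)\gamma_{m+1}-\Pi_-(v_m)\gamma_m=f(v_m)\qquad(m\ge1).
\end{equation}

\emph{Step 1: $\gamma_m\in\RR$.} We first show that $\eta$ divides each $f(v_l)$,
by the usual reflection argument (cf. \cite{GS}). At $\eta=v=0$ the last term of
\eqref{f} vanishes, and so do the terms with $j>N$. For $j\le N$, using
$\zeta=\omega^{-N}$ and $\omega^{3N+1}=1$, the $j$-th term becomes
\[
(\omega^{-j}-\omega^{j-N})\,\omega^{3j(j-N)}
\prod_{i=0}^5\frac{(\omega/b_i;\omega)_N}{(\omega/b_i;\omega)_j(\omega/b_i;\omega)_{N-j}}.
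\]
This changes sign under $j\mapsto N-j$, so the sum is zero.

Let $D_m=\prod_{i=1}^5\prod_{l=1}^{m-1}(v_l-y_i)$. Then $D_mA_{ln}\in\RR$ for
$l<m$, so $D_m\Delta_m$ lies in $\RR$ and is divisible by $\eta$. By Proposition
\ref{prop-Lambda} it is also divisible by each $v_l+t\eta+y_i$ with $1\le i\le5$
and $0\le l<m$. These linear forms and $\eta$ are pairwise non-proportional. By
\eqref{bdry}, their product is a unit times $D_mA_{mn}\Pi_-(v_m)$. Hence
$\gamma_m\in\RR$.

\emph{Step 2: $\gamma_m$ is a power series in $v_m$.} Suppose that no $\gamma_m$
has terms of total degree less than $j$, and let $\bar\gamma_m$ be the part of
degree $j$. By \eqref{rec}, $f$ has no terms of degree less than $j+6$ in
$\eta,y,v$. Its part $\bar f$ of degree $j+6$ satisfies
\begin{equation}\label{rec0}
\Pi_+(v_m)\bar\gamma_{m+1}-\Pi_-(v_m)\bar\gamma_m=\bar f(v_m).
\end{equation}
We claim that $\bar\gamma_m=\bar g(v_m)$ for a homogeneous polynomial $\bar g$
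of degree $j$ in $\eta,y,v$. Granting this, replace $\gamma_m$ by
$\gamma_m-\bar g(v_m)$, change $f$ accordingly, and repeat with $j+1$. The sum of
all the polynomials $\bar g$ is the required $g$.

To prove the claim, set $\eta=1$. Regard \eqref{rec0} for $m,\dots,m+j$ as a
linear system for the coefficients of $\bar\gamma_m,\dots,\bar\gamma_{m+j+1}$,
which are polynomials in $y$ of degree at most $j$. The solution is unique: in a
solution of the homogeneous system, $\bar\gamma_m$ is divisible by the $5(j+1)$
polynomials $3(m+a)+t+y_i$, with $0\le a\le j$ and $1\le i\le 5$, and so is zero.
The system depends polynomially on $m$. By Cramer's rule there is
$G\in\C(v)[y]$ with $\bar\gamma_m=G(3m)$ for all large $m$, and therefore
\begin{equation}\label{rec1}
\Pi_+(v)G(v+3)-\Pi_-(v)G(v)=\bar f(v).
\end{equation}

We exclude poles as in Abramov's method \cite{Abramov}. Suppose that $G$ has
poles in some coset of $3\mathbb{Z}$ in $\C$, and let $v'$ and $v''$ be the first
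and the last of them. By \eqref{rec1}, $\Pi_+(v'-3)$ and $\Pi_-(v'')$ vanish
identically in $y$. So $v'=3-t$ and $v''=0$, which lie in different cosets.
Hence $G$ is a polynomial, and descending induction in \eqref{rec0} gives
$\bar\gamma_m=G(3m)$ for all $m\ge1$.

Finally, restore $\eta$ by homogenizing $G$ to degree $j$. No negative power of
$\eta$ can occur. Otherwise, by \eqref{rec1}, the coefficient of the lowest power
would be annihilated by the nonzero polynomial
$\prod_i(v+y_i)-\prod_i(v-y_i)$. This proves the claim.
\end{proof}

\section{Proof of Theorems \ref{thm-a} and \ref{thm-b}}

Write $\Lambda_0\in\C[[h]]$ for $\Lambda$ at $y=0$, and $g_0\in\C$ for the
constant term of $g$. Setting $y=0$ in Theorem \ref{thm-par}, replacing $m$ by
$m+1$ and using \eqref{bdry}, we get
\begin{equation}\label{main}
(1-q)S_{mn+n-1}(q)=\Lambda_0\tilde\tau_t(1)T_m^{(t)}(\tilde q)
+\binom{m+t/3}{m}^6(t\eta)^6g_0+O(h^7).
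\end{equation}
It remains to compute $\Lambda_0$ and $g_0$. For $\Lambda_0$ we need a simple
extrapolation lemma.

\begin{lem}\label{lem-ext}
Let $\delta$ be a constant multiple of $h$, and let $w\in\C[[h,x]]$ be a unit with
\[
w(x-\delta)w(x)w(x+\delta)=c\exp\Psi(x),
\]
where $c\in\C[[h]]$, $\Psi(0)=0$ and $\Psi''$ is even in $x$. Then
\[
w(0)^3=w(\delta)^3\exp\big\{-\Psi(\delta)+\tfrac16\delta^4\Psi^{(4)}(0)+O(h^6)\big\}.
\]
\end{lem}

\begin{proof}
Take logarithms and invert the operator $(1+2\cosh\delta\partial_x)/3$. Up to a
term free of $x$, this gives
$3\log w=\Psi-\delta^2\Psi''/3+\delta^4\cdot(\text{an even series in }x)$.
Now compare $x=\delta$ with $x=0$.
\end{proof}

For $d\equiv1\pmod3$ put
\[
\xi(b;q)=\frac{1-qb}{1-q^2b},\qquad
V_d(b;q)=\frac{(bq^2,q^2/b;q^3)_{(d-1)/3}}{(bq^3,q^3/b;q^3)_{(d-1)/3}}.
\]
Cancelling common factors shows that $W_{d+3}/W_d=\xi(q^d;q)$ and
\begin{equation}\label{triple}
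\xi(bq^{-d};q)\,\xi(b;q)\,\xi(bq^d;q)=\frac{(1-b)V_d(bq^3;q)}{(1-bq^3)V_d(b;q)}.
\end{equation}
We shall also use
\begin{equation}\label{Y}
(1-e^xq^i)(1-e^{-x}q^i)=(1-q^i)^2(1-e_iY),\qquad Y=2\cosh x-2.
\end{equation}

\begin{prop}\label{prop-P}
At $y=0$ we have $\Lambda_0\tilde\tau_t(1)=(1-q)P_n(q)+O(h^7)$.
\end{prop}

\begin{proof}
Let $t=1$. By Lemma \ref{lem-int} there is a unit $w\in\C[[h,x]]$ with
$w(s\eta)=W_{sn}(q)/W_s(\tilde q)$ for $s=1,4,7,\dots$. Put
\[
\sigma(x)=\log\frac{1-e^{nx}}{n(1-e^x)}
=\frac{n-1}{2}x+\frac{n^2-1}{24}x^2-\frac{n^4-1}{2880}x^4+\cdots,
\]
and note that $\sigma''$ is even. At $y=(-x,0,0,0,x)$ we have
$\Lambda=w(x)^3e^{-\sigma(x)}/n$, because \eqref{sum1} gives this for all
$x=s\eta$. In particular,
\begin{equation}\label{L0}
\Lambda_0=w(0)^3/n.
\end{equation}
Evaluation at the same points shows that
\[
\frac{w(x+3\eta)}{w(x)}=\frac{\prod_{j=0}^{n-1}\xi(e^xQ^j;q)}{\xi(e^{nx};\tilde q)}.
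\]
Apply \eqref{triple} with $(d,q)$ equal to $(n,q)$ and to $(1,\tilde q)$. It
follows that $w(x-\eta)w(x)w(x+\eta)$ and $V_n(e^x;q)e^{\sigma(x)}$ acquire the
same factor under $x\mapsto x+3\eta$, so their quotient is free of $x$. By
\eqref{Y}, Lemma \ref{lem-ext} applies with $\delta=\eta$ and
\[
\Psi=\sigma-H_1Y-\frac{H_2}{2}Y^2-\cdots,\qquad
\Psi^{(4)}(0)=-\frac{n^4-1}{120}-2H_1-12H_2.
\]
At $x=\eta$ we have $Y=X$ and $w=W_n$, and $\eta^4=X^2+O(h^6)$. Therefore
\[
\Lambda_0=\frac{1-q^n}{1-\tilde q}\,W_n^3
\exp\Big\{XH_1-X^2\Big(\frac{3H_2}{2}+\frac{H_1}{3}+\frac{n^4-1}{720}\Big)+O(h^6)\Big\}.
\]
Since $\tilde\tau_1(1)=1-\tilde q$, this is the assertion for $t=1$.

Let $t=2$. As $\Lambda$ is symmetric and $\sum y_i=0$, it equals $\Lambda_0$ plus a
multiple of $\sum y_i^2$ plus terms of degree at least $3$ in $y$. Hence
$\Lambda=\Lambda_0(1+O(h^3))$ at $y=(-2\eta,2\ii\eta,-2\ii\eta,0,2\eta)$. At this
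point Propositions \ref{prop-sum} and \ref{prop-Lambda} give
\[
\Lambda\cdot(1-\tilde q^2)(1-\tilde q)^3K(n\eta)
=(1-q^{2n})W_n^3\prod_{j=1}^N\frac{1-e_{3j-1}Y}{1-e_{3j}Y},
\]
where $Y=2\cos2\eta-2$ and
\[
K(x)=\frac{\cosh x-\cos2x}{\cosh x-1}=5\Big(1-\frac{x^2}{3}+O(x^4)\Big).
\]
The factor $1-e_nY$ equals $K(\eta)$, and the other factors have product
$1+4\eta^2(H_1-e_n)+O(h^4)$. At $y=0$ we have
$\tilde\tau_2(1)=(1-\tilde q^2)(1-\tilde q)^3(3+2\cosh n\eta)$. So
\[
\frac{\Lambda_0\tilde\tau_2(1)}{1-q}=5[2n]W_n^3
\Big\{1+\eta^2\Big(\frac{n^2}{5}+\frac{n^2-1}{3}+4(H_1-e_n)\Big)+O(h^3)\Big\}.
\]
The assertion follows from $[2n]W_n^3=O(h^4)$, $\eta^2=X+O(h^4)$ and $Xe_n=1$.
\end{proof}

To compute $g_0$ we introduce the rational function
\[
\rho(z)=\frac{z(1-\zeta z^2)}{(\zeta z;\omega)_{N+1}^6}
=\frac{\sum_l\pi_l(\zeta)z^l}{(1-Z)^6}.
\]
Reversing the product in the denominator gives
\begin{equation}\label{anti}
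\rho(1/\zeta z)=-Z^{2t}\rho(z).
\end{equation}

\begin{prop}\label{prop-g}
Let $J(z)=\frac1n\sum_{j=0}^{n-1}j\rho(z\omega^j)$. Then
\begin{equation}\label{res}
\frac{2g_0}{(\zeta;\omega)_N^6}
=\Res_{z=1}\,J(z)\frac{Z^{t-1}+Z^t}{Z-1}\,dZ=2E_n(\zeta).
\end{equation}
\end{prop}

\begin{proof}
Set $y=0$ throughout. The series
\[
\psi_c(z;q)=\exp\bigg(6\sum_{l\ge1}\frac{q^{cl}-q^{3l}}{1-q^{3l}}\,\frac{z^l}{l}\bigg)
\qquad(c=1,2)
\]
satisfies $\psi_c(q^3z;q)/\psi_c(z;q)=(1-q^cz)^6/(1-q^3z)^6$, and its coefficients
are regular at $q=\zeta$ and at $q=1$. Put $\psi(z)=\psi_1(z;q)$ and
$\tilde\psi(Z)=\psi_t(Z;\tilde q)$. At $q=\zeta$, the fraction
$(q^l-q^{3l})/(1-q^{3l})$ equals $\sum_{k=0}^N(\zeta\omega^k)^l$ if $n\nmid l$, and
$2/3=N+1-tn/3$ if $n\mid l$. Hence
\[
\psi|_{h=0}=\frac{(1-Z)^{2t}}{(\zeta z;\omega)_{N+1}^6},\qquad
\tilde\psi|_{h=0}=(1-Z)^{2t-6}.
\]
For $i\ge1$, the coefficient of $h^i$ in $\log\psi$ has the form
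$\sum_{l\ge1}l^{i-1}a_lz^l$ with $a_l$ of period $n$. It is thus a rational
function, bounded at $0$ and $\infty$, with poles only where $Z=1$. The same is
true of $\log\tilde\psi$, as a function of $Z$.

It follows that $\phi=\tau_1\psi=\phi_0+\phi_1h+\cdots$ and
$\tilde\phi=\tilde\tau_t\tilde\psi$ lie in $\C(z)[[h]]$, with
$\phi_0=(1-Z)^{2t}\rho$. Each $\phi_i$ vanishes at $0$ and $\infty$. Each
coefficient of $\tilde\phi$ is $O(Z^{1-t})$ at $0$ and $O(Z^{t-1})$ at $\infty$.

Expand everything in $\C((v))[[h]]$. The series $r\psi/\tilde\psi$ is invariant
under $v\mapsto v+3\eta$, so it lies in $\C[[h]]$. Put
$\kappa(h)=\Lambda_0r\psi/\tilde\psi$ and $\mathcal G(v)=\psi(z)v^6g(v)$. By
\eqref{rec} we have $U(v)\Pi_+(v)g(v+3\eta)-v^6g(v)=f(v)$. Multiplied by
$\psi(z)$, this reads
\begin{equation}\label{G}
\mathcal G(v+3\eta)-\mathcal G(v)=\sum_{j=0}^{n-1}\phi(zQ^j)-\kappa(h)\tilde\phi(Z).
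\end{equation}
Let $\mathcal G_0=\mathcal G|_{h=0}$. The coefficient of $h$ in \eqref{G} gives
\[
\partial_v\big\{\mathcal G_0-(1-Z)^{2t}J\big\}=C(Z),
\]
where $3nC$ is $\sum_j\phi_1(z\omega^j)$ minus the coefficient of $h$ in
$\kappa\tilde\phi$. So $C$ is a rational function of $Z$ that has no poles outside
$\{0,1,\infty\}$, and it is $O(Z^{1-t})$ at $0$ and $O(Z^{t-1})$ at $\infty$.

The form $C(Z)Z^t(1-Z)^{-2t}dZ/Z$ is then regular away from $Z=1$, so its residue
there is zero. Integration by parts yields
\[
\Res_{z=1}\bigg\{\frac{\mathcal G_0}{(1-Z)^{2t}}-J\bigg\}\frac{Z^{t-1}+Z^t}{Z-1}\,dZ=0.
\]
The last factor of $(\zeta z;\omega)_{N+1}$ is $1-z$. Thus
$\mathcal G_0/(1-Z)^{2t}$ is regular at $z=1$, with value $g_0/(\zeta;\omega)_N^6$.
This proves the first equality in \eqref{res}.

For the second, use $\frac1n\sum_jj\omega^{jl}=1/(\omega^l-1)$ for $n\nmid l$,
together with $\Res_{Z=1}Z^a(Z-1)^{-7}dZ=\binom a6$. The terms with $n\mid l$
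contribute nothing, since $\pi_l=0$ unless $0<l<(6-2t)n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-b}]
We have $(q;q^3)_{N+1}^6=(t\eta)^6(\zeta;\omega)_N^6+O(h^7)$. So the case
$M=mn+n-1$ follows from \eqref{main} and Propositions \ref{prop-P} and
\ref{prop-g}.

For $N<j<n$, the summand with index $mn+j$ is $O(h^6)$. Comparing ratios of
consecutive $A_k$ shows that its coefficient of $h^6$ is $\rho(\omega^j)$ times a
constant independent of $j$. By \eqref{anti},
$\rho(\omega^{N+n-j})=-\rho(\omega^j)$. These summands therefore add up to
$O(h^7)$, which settles the case $M=mn+N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-a}]
The case $n=1$ is trivial. For $n>1$, the congruence modulo $\Phi_n(q)^6$ is
contained in Theorem \ref{thm-b}. Let $d>1$ be a proper divisor of $n$. Theorem
\ref{thm-b} for $d$ shows that $\Phi_d(q)$ divides $S_M(q)$.

On the right of \eqref{P1}, each $Xe_i$ is regular at the zeros of $\Phi_d(q)$.
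So is $W_n$, because among $d,2d,3d,\dots$ each multiple of $3$ is preceded, within
its block of three, by a number congruent to $2$ modulo $3$. Hence the factor
$[n]$ makes the right-hand side divisible by $\Phi_d(q)$ too.
\end{proof}

\section{Proof of Theorem \ref{thm-c}}

Choose $\zeta$ so that $\omega=e^{2\pi\ii/n}$. It is enough to show that
$E_n(\zeta)\ne0$ for this one root. Consider the form
\[
\Xi=\rho(z)Z^t\,\frac{Z+1}{Z-1}\,\frac{dz}{z},
\]
whose poles are among the $n$-th roots of unity. Let $I_j$ be its integral from
$0$ to $\infty$ along $\arg z=(2j-1)\pi/n$, so that
$I_j-I_{j+1}=2\pi\ii\Res_{z=\omega^j}\Xi$. By \eqref{res},
$2E_n(\zeta)=\sum_{j=0}^{n-1}j\Res_{z=\omega^j}\Xi$. Summation by parts gives
\begin{equation}\label{EI}
4\pi\ii E_n(\zeta)=\sum_{j=0}^{n-1}I_j-nI_0.
\end{equation}

We first evaluate the sum. For $t=2$, the trace $\sum_j\rho(z\omega^j)$ is $O(Z)$
at $0$ and $O(Z^{-5})$ at $\infty$, so it is a multiple of $Z/(1-Z)^6$. By
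\eqref{anti} it is zero, and hence $\sum_jI_j=0$. For $t=1$, the constant term
of \eqref{G} shows that the trace is $\kappa(0)Z(1-Z^2)/(1-Z)^6$. Evaluating
$\kappa=\Lambda_0r\psi/\tilde\psi$ at $h=0$, $z=1$ with the help of \eqref{L0}, we
find $\kappa(0)=n^5W_n(\zeta)^3/(\zeta;\omega)_N^6$. Thus, for $t=1$,
\begin{equation}\label{sumI}
\sum_{j=0}^{n-1}I_j=-\frac{\kappa(0)}{n}\int_0^\infty\frac{x(1-x)^2}{(1+x)^6}\,dx
=-\frac{n^4W_n(\zeta)^3}{30(\zeta;\omega)_N^6}.
\end{equation}

Next we treat $I_0$. Put $z=e^{\ii(\theta+\pi N/n)}$ and $\theta_k=(2k-N)\pi/n$, so
that $\theta=\theta_k$ corresponds to $z=\omega^k$. Then
\[
\Xi=2\ii\varepsilon\,\frac{\sin\theta}{D(\theta)}\cot\frac{n\theta+\pi N}{2}\,d\theta,
\qquad D(\theta)=\prod_{k=0}^N\Big(2\sin\frac{\theta-\theta_k}{2}\Big)^6,
\]
where $\varepsilon=(-1)^{N(t+1)}e^{\pi\ii N/n}$. The path of $I_0$ is the line
$\operatorname{Re}\theta=-(N+1)\pi/n$, traversed downwards. Move it to
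$\operatorname{Re}\theta=-\pi$. We cross simple poles at the $\theta_k$ with $k<0$
and $\theta_k>-\pi$. A possible pole of the cotangent at $-\pi$ is cancelled by
$\sin\theta$. The result is
\begin{equation}\label{I0}
-\frac{nI_0}{\varepsilon}=8\pi\sum_{\substack{k<0\\ \theta_k>-\pi}}
\frac{|\sin\theta_k|}{D(\theta_k)}
+2n\int_{-\infty}^{\infty}
\frac{\sinh x\;\chi(x)\,dx}{\prod_{k=0}^N(2\cosh x+2\cos\theta_k)^3},
\end{equation}
where $\chi(x)=\coth(nx/2)$ if $n-N$ is even, and $\chi(x)=\tanh(nx/2)$ otherwise.
The right-hand side is positive. By \eqref{EI}, this proves $E_n(\zeta)\neq0$ for
$t=2$.

Now let $t=1$, so that $n=3N+1\ge4$. Put
\[
\alpha=\prod_{k=1}^N2\sin\frac{\pi k}{n},\qquad
\mu=\prod_{k=N+1}^{2N}2\sin\frac{\pi k}{n}.
\]
The factors of $\alpha$ are at most $\sqrt3$, those of $\mu$ are at least $\sqrt3$,
and $\alpha^2\mu=n$. Hence $\alpha^6\le n^3/5\le3^n/5$. Also
$|(\zeta;\omega)_N|=\alpha$ and $|W_n(\zeta)|=\mu/\alpha\ge1$. By \eqref{sumI},
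\[
\Big|\sum_jI_j\Big|\ge\frac{n^4}{30\alpha^6}>\frac{n}{\alpha^6}.
\]
The sum in \eqref{I0} runs over $k=-j$ with $1\le j\le N$, and
\[
D(\theta_{-j})=\prod_{k=j}^{j+N}\Big(2\sin\frac{\pi k}{n}\Big)^6\ge27\alpha^6.
\]
In the integral, the numerator is at most $\cosh x$, and the denominator is at
least $(2\cosh x+1)^{n+2}\ge4\cdot3^n\cosh^2x$. Therefore
\[
n|I_0|\le\frac{8\pi N}{27\alpha^6}+\frac{\pi n}{2\cdot3^n}
\le\frac{N+2n/5}{\alpha^6}<\frac{n}{\alpha^6}.
\]
So \eqref{EI} does not vanish for $t=1$ either.

It remains to prove the statements about \eqref{split}. Put
$\beta_m=\binom{m+t/3}{m}^6$. Theorem \ref{thm-b}, applied to $M$ and to $n-1$,
gives modulo $\Phi_n(q)^7$
\[
S_M(q)-S_{n-1}(q)T_m^{(t)}(q^{n^2})\equiv
\big(\beta_m-T_m^{(t)}(1)\big)\frac{(q;q^3)_{N+1}^6}{1-q}E_n(q).
\]
By telescoping,
$\beta_m=t^{-6}\sum_{k=0}^m\{(3k+t)^6-(3k)^6\}(t/3)_k^6/k!^6$. Hence
\begin{equation}\label{beta}
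\beta_m-T_m^{(t)}(1)=\sum_{k=0}^m\frac{(t/3)_k^6}{k!^6}\,u(u^2-1)\times
\begin{cases}(3u^2+13)/16,&t=1,\\ (15u^2+17)/80,&t=2,\end{cases}
\end{equation}
where $u=6k/t+1$. This is positive for $m\ge1$, and the proof of Theorem
\ref{thm-c} is complete.\qed

\section{Proof of Theorem \ref{thm-d} and Corollary \ref{cor-b}}

In this section $n=p^s$ and $d=p^j$ with $1\le j\le s$. We put $q=\zeta e^h$ with
$\zeta$ of order $d$, and $\eta=dh$.

\begin{lem}\label{lem-Omega}
We have $\Omega_s(q)\equiv\Omega_j(q)\pmod{\Phi_d(q)^6}$.
\end{lem}

\begin{proof}
Consider
\[
F(x)=\prod_{k=0}^{d-1}\xi(e^xq^{3k};q)\Big/\prod_{k=0}^{d/p-1}\xi(e^xq^{3pk};q^p).
\]
After cancellation, only factors $1-e^xq^i$ with $p\nmid i$ remain, so $F$ is a
unit of $\C[[h,x]]$. It equals $1$ at $h=0$. By Lemma \ref{lem-int}(i) there is a
unit $w$ with $w(x+3\eta)=F(x)w(x)$, which we normalize by $w(\eta)=W_d^*$. It
does not depend on $s$. Since $W_{c+3}/W_c=\xi(q^c;q)$ for $c\equiv1\pmod 3$, we
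have $w(nh)=W_n(q)/W_{n/p}(q^p)=W_n^*$.

Apply \eqref{triple} to $(n,q)$ and to $(n/p,q^p)$. It shows that
$w(x-nh)w(x)w(x+nh)$ equals $V_n(e^x;q)/V_{n/p}(e^x;q^p)$ times a factor free of
$x$. Lemma \ref{lem-ext} with $\delta=nh$ and
$\Psi=-H_1^*Y-H_2^*Y^2/2-\cdots$ now gives $\Omega_s(q)=[p]w(0)^3+O(h^6)$. The
same holds with $j$ in place of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-d}]
At $q=e^x$, the $k$-th summand of $S_m(q)$ is
\[
\frac{\sinh((6k+1)x/2)}{\sinh(x/2)}\prod_{i=1}^k\frac{\sinh^6((3i-2)x/2)}{\sinh^6(3ix/2)}.
\]
With $u=6k+1$, induction on $k$ shows that
\[
u^r-1+6\sum_{i=1}^k\big\{(3i-2)^r-(3i)^r\big\}=
\begin{cases}0,&r=2,\\ (u^2-1)(3u^2+13)/4,&r=4.\end{cases}
\]
Since $\log\frac{\sinh(x/2)}{x/2}=\frac{x^2}{24}-\frac{x^4}{2880}+O(x^6)$, formula
\eqref{beta} yields
\begin{equation}\label{Sexp}
S_m(e^x)=\Big(1+\frac{x^4}{720}\Big)S_m(1)-\frac{x^4}{720}\beta_m+O(x^6).
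\end{equation}

Let $\hat P_d$ be $P_d$ with the term $(d^4-1)/720$ omitted, and let $m=m_j$.
Theorem \ref{thm-b} and \eqref{Sexp} give
\begin{align*}
S_M(q)&=\hat P_d(q)\Big\{\Big(1+\frac{\eta^4}{720}\Big)S_m(1)
-\frac{d^4\eta^4}{720}\beta_m\Big\}+O(h^6),\\
S_{m_1}(q^p)&=\hat P_{d/p}(q^p)\Big\{\Big(1+\frac{\eta^4}{720}\Big)S_m(1)
-\frac{(d/p)^4\eta^4}{720}\beta_m\Big\}+O(h^6).
\end{align*}
For $d=p$ the second formula is just \eqref{Sexp}, as $\hat P_1=1$.

Up to $O(h^6)$, the braces in the definitions of $\Omega_j(q)$,
$\hat P_{d/p}(q^p)$ and $\hat P_d(q)$ all have the form
$\exp\{XH_1-X^2(3H_2/2+H_1/3)\}$, with the same $X=(1-q^d)^2/q^d$. The sums $H_r$
of the first two add up to that of the third. So
$\Omega_j(q)\hat P_{d/p}(q^p)=\hat P_d(q)+O(h^6)$. With Lemma \ref{lem-Omega} we
obtain, modulo $\Phi_d(q)^6$,
\begin{equation}\label{local}
S_M(q)-\Omega_s(q)S_{m_1}(q^p)\equiv
-\frac{p^4-1}{720}\,p^{4j-4}\beta_{m_j}(1-q)^4[d]^5W_d^3.
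\end{equation}

Now consider the sum in Theorem \ref{thm-d}. Every $W_{p^i}$ is regular at $\zeta$.
For $i<j$, so is $1/[p^i]$. For $i>j$, the simple pole of $1/[p^i]$ is cancelled,
because $\Phi_{p^i}(\zeta)=p$. After multiplication by $[n]^6$, only the term $i=j$
survives modulo $\Phi_d(q)^6$. As $[n]/[d]\equiv p^{s-j}\pmod{\Phi_d(q)}$, this
term gives the right-hand side of \eqref{local}. The theorem follows, since
$[n]=\prod_{j=1}^s\Phi_{p^j}(q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-b}]
The numbers $c_j$ are $p$-integral. Indeed, $p^{s-j}$ equals $3m_j+1$ or $m_j+1$,
and
\[
\binom{m+1/3}{m}=(3m+1)\frac{(1/3)_m}{m!}=3(m+1)\frac{(1/3)_{m+1}}{(m+1)!}.
\]
Also $p\nmid720$. Hence the difference of the two sides in Theorem \ref{thm-d} is
a Laurent polynomial with $p$-integral coefficients, divided by cyclotomic
polynomials. It has no pole at any root of unity of $p$-power order, including
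$1$, and every other cyclotomic polynomial takes a $p$-adic unit value at $1$.
By Gauss's lemma we may set $q=1$ and get
\[
S_M(1)\equiv\Omega_s(1)S_{m_1}(1)\pmod{p^{6s}}.
\]
In the same way, Lemma \ref{lem-Omega} gives
$\Omega_{s'}(1)\equiv\Omega_s(1)\pmod{p^{6s}}$ for all $s'\ge s$.

It remains to find the $p$-adic limit of $\Omega_s(1)$ as $s\to\infty$. The braces
in its definition tend to $1$, and $N\to-1/3$. So, at $q=1$,
\[
W_n^*=\frac{\Gamma_p(N+2/3)\Gamma_p(1)}{\Gamma_p(2/3)\Gamma_p(N+1)}
\longrightarrow-\frac{\Gamma_p(1/3)}{\Gamma_p(2/3)^2}=-\Gamma_p(1/3)^3,
\]
by the reflection formula $\Gamma_p(1/3)\Gamma_p(2/3)=\pm1$. Thus
$\Omega_s(1)\equiv-p\,\Gamma_p(1/3)^9\pmod{p^{6s}}$, as required.
\end{proof}

\end{document}
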